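\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Convention}[theorem]{Convention}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
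\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\title[The critical charge for fission of liquid droplets]{The critical charge for fission in a model of charged liquid droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Debye--H\"uckel-type free energy of Muratov and Novaga in $\R^3$, without a container. We find the charge at which minimizers cease to exist, up to universal constants and for all values of the permittivity and of the screening parameter. For large permittivity we show that non-spherical minimizers exist, as expected by Mukoseeva and Vescovo. For thin Debye layers the opposite happens, and we solve the problem for every charge: the ball is the unique minimizer up to a critical charge, and above it there is no minimizer.
\end{abstract}

\maketitle

\section{Introduction}

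\subsection{Background and description of the model.}
A charged droplet is held together by surface tension and pulled apart by electrostatic repulsion. Since Rayleigh \cite{Ra}, the basic question has been how much charge it can carry before it breaks. For a perfect conductor, energy minimization gives no answer. Goldman, Novaga and Ruffini \cite{GNR} showed that there is no minimizer for any positive charge, because tiny droplets can take the charge to infinity at an arbitrarily small cost.

Muratov and Novaga \cite{MN} prevented this concentration of charge by adding the entropy of the ions. Their free energy of a set $E\subset\R^3$ with total charge $Q>0$ is
\[
\F(E):=P(E)+Q^2\G_{\beta,K}(E),
\]
where $P$ is the perimeter and
\begin{equation}\label{e:G}
\G_{\beta,K}(E):=\min\Big\{\int a_E|\nabla u|^2+K\int\rho^2:\ -\Div(a_E\nabla u)=\rho,\ \ \rho\1_{E^c}=0,\ \ \int\rho=1\Big\}.
\end{equation}
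Here $a_E:=\1_{E^c}+\beta\1_E$, the number $\beta>1$ is the permittivity of the liquid, and $K>0$ determines the Debye length $\sqrt{\beta K}$. The density $\rho$ ranges over $L^2(\R^3)$ and the potential $u$ over $D^1(\R^3)$, the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla u\|_{L^2}$. By scaling we may fix the volume, and we study
\begin{equation}\label{e:P}\tag{$\mathcal P_{\beta,K,Q}$}
\inf\big\{\F(E):\ E\subset\R^3,\ |E|=|B_1|\big\}.
\end{equation}

If $E$ is confined to a ball, minimizers exist for every $Q$ \cite{MN}, so the confined problem cannot describe the breakup by a loss of existence. De Philippis, Hirsch and Vescovo \cite{DPHV} proved partial regularity of confined minimizers, and asked about existence and nonexistence without confinement. Mukoseeva and Vescovo \cite[Corollary 1.2]{MV} proved that balls are the only minimizers of \eqref{e:P} when $Q$ is below a non-explicit constant $Q_0(\beta,K)$. They also stated the expectation that minimizers lose their spherical shape strictly before they cease to exist \cite[Remark 1.3]{MV}. To our knowledge, neither nonexistence nor a non-spherical minimizer of \eqref{e:P} has been established for any choice of the parameters.

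The formal limit $\beta\to1$, $K\to\infty$ is Gamow's liquid drop model. There, nonexistence for large charge is due to Kn\"upfer and Muratov \cite{KM} and to Lu and Otto \cite{LO}, with a short proof by Frank, Killip and Nam \cite{FKN}. Chodosh and Gianocca \cite{CG} recently proved that all its minimizers are balls. Non-spherical minimizers are known for screened kernels \cite{BMP}, and evaporation thresholds are known for flat conducting drops \cite{MNR} and for discrete charges \cite{MNZ}. The new feature of \eqref{e:P} is that the liquid is polarizable. The bound charges have no sign, and separating two parts of a droplet may increase the electrostatic energy.

\subsection{Main results.}
Set
\begin{equation}\label{e:Qf}
Q_f(\beta,K):=\begin{cases}
K^{1/4}\beta^{-1/16}&\text{if }K\le\beta^{-3/4},\\
K^{3/4}\beta^{5/16}&\text{if }\beta^{-3/4}\le K\le\beta^{-1/4},\\
\beta^{1/8}&\text{if }K\ge\beta^{-1/4}.
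\end{cases}
\end{equation}
Our first result answers the question of \cite{DPHV}, with the optimal dependence on both parameters.

\begin{theorem}[Critical charge]\label{t:main}
There are universal constants $c,C>0$ such that for all $\beta>1$ and $K>0$:
\begin{enumerate}[(i)]
\item if $Q\le c\,Q_f(\beta,K)$, then \eqref{e:P} has a minimizer;
\item if $Q\ge C\,Q_f(\beta,K)$, then \eqref{e:P} has no minimizer.
\end{enumerate}
\end{theorem}

The second result describes the minimizers. We write
\[
\Phi(Q):=\min\{Q^2,\ Q^{4/3}\beta^{-1/6}\}.
\]

\begin{theorem}[Non-spherical minimizers]\label{t:nonball}
There are universal constants $c,C>0$ such that, if $Q\le c\,Q_f(\beta,K)$, every minimizer $E$ of \eqref{e:P} satisfies
\[
c\,\Phi(Q)\le\F(E)-4\pi-\frac{KQ^2}{|B_1|}\le C\,\Phi(Q),\qquad \diam E\ge c\,Q^{2/3}\beta^{1/6},
\]
and $|E\Delta B_1(x)|^2\le C\Phi(Q)$ for some $x\in\R^3$. In particular, for
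\[
C\beta^{-1/4}\le Q\le c\,Q_f(\beta,K)
\]
minimizers exist and none of them is a ball. This range is nonempty as soon as $\beta$ and $K\beta^{3/4}$ exceed a universal constant.
\end{theorem}

Thus the expectation of \cite{MV} is correct for large permittivity. For fixed $K$ and $\beta\to\infty$, sphericity is lost by $Q=C\beta^{-1/4}$, while existence persists up to $Q=c\beta^{1/8}$. The expectation fails, however, when the droplet is much larger than the Debye length. In that regime we determine the minimizers for all charges. Let
\[
\tau_\beta:=\inf\big\{P(F)\,\G_{\beta,1}(F):\ 0<|F|<\infty\big\}.
\]

\begin{theorem}[Thin Debye layers]\label{t:thin}
For every $\beta>1$ there is $K_0(\beta)>0$ with the following property. For $K\le K_0(\beta)$ there is $Q_*(\beta,K)\in(0,\infty)$ such that the minimizers of \eqref{e:P} are exactly the unit balls if $Q\le Q_*$, and there is no minimizer if $Q>Q_*$. Moreover,
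\[
\lim_{K\to0}\frac{Q_*(\beta,K)^2}{\sqrt K}=16\pi^2\tau_\beta,
\]
and $c\beta^{-1/8}\le\tau_\beta\le C\beta^{-1/8}$ with universal constants $c,C>0$.
\end{theorem}

\begin{remark}
Outside the regime of Theorem \ref{t:thin}, we do not decide what happens for $cQ_f<Q<CQ_f$. We do not estimate $K_0(\beta)$. The proof of nonexistence is specific to the physical dimension three.
\end{remark}

\subsection{Strategy of the proof and structure of the paper.}
The exponents in \eqref{e:Qf} come from one construction, given in Section \ref{s:tree}. A thin branched set of size $L$, which we call a dendrite, spreads the electric flux as well as a conducting ball of radius $L$ does, but has perimeter only $\beta^{-1/2}L^2$. Balancing this with the Coulomb energy $Q^2/L$ gives the energy $\Phi(Q)$ and the potential $\Phi(Q)/Q$. The cheapest droplet that can be emitted is again a ball with a dendrite. Its radius, and the potential needed to emit it, are of order
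\begin{equation}\label{e:rf}
r_f:=\min\{1,\,K^{1/2}\beta^{1/8}\},\qquad U_f:=\beta^{-1/8}r_f^{1/2}.
\end{equation}
The critical charge solves $\Phi(Q)/Q=U_f$, that is,
\begin{equation}\label{e:Qf2}
Q_f=\max\{\beta^{-1/8}r_f^{1/2},\ \beta^{1/8}r_f^{3/2}\}\le\beta^{1/8}.
\end{equation}
Unbranched protrusions were used in \cite{MN} for perfect conductors. The dyadic trees that we use are modeled on those of branched transport \cite{Xia,BCM}.

Section \ref{s:prel} contains preliminaries. In Section \ref{s:ex} we prove an inequality between $\G$ and the perimeter which shows that no cheaper droplets can be emitted, and we deduce existence. In Section \ref{s:non} we prove nonexistence. As in \cite{FKN}, we cut a minimizer by a plane and average over all planes. The averaged interaction of the two halves turns out to be independent of the bound charges. The cut interrupts the electric flux through the liquid, and we repair this by attaching dendrites to the cross-section.

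In Section \ref{s:thin} we prove Theorem \ref{t:thin}. An argument based on Earnshaw's principle reduces the problem to essentially connected minimizers, which are shown to be uniformly close to a ball. A test function then shows that they are balls. We do not use the regularity theory of \cite{DPHV,MV}, whose constants degenerate as $K\to0$.

\section{Notation and preliminary results}\label{s:prel}

\begin{Convention}
The symbols $c,C$ denote positive constants, and $A\lesssim B$ means $A\le CB$. These constants are universal, except in Section \ref{s:thin}, where they may depend on $\beta$. A measurable set is identified with the set of its points of density one. We put $V:=|B_1|$ and $\bar\rho:=Q/V$.
\end{Convention}

We use the standard facts on cutting and slicing sets of finite perimeter \cite[Chapters 16 and 18]{Ma}, and the following consequence of the isoperimetric inequality:
\begin{equation}\label{e:iso}
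P(A)\ge4\pi-3(V-|A|)_+ .
\end{equation}

For a set $E$ and a distribution $f$ let
\[
\|f\|_E:=\sup\Big\{\langle f,\varphi\rangle:\ \varphi\in C_c^\infty(\R^3),\ \int a_E|\nabla\varphi|^2\le1\Big\},\qquad\|f\|:=\|f\|_\emptyset .
\]
The norm $\|\cdot\|_E$ decreases when $E$ increases. The norm $\|\cdot\|$ is that of $\dot H^{-1}(\R^3)$, whose scalar product $(\cdot,\cdot)$ is given by the kernel $1/(4\pi|x-y|)$. By the Sobolev inequality,
\begin{equation}\label{e:sob}
\|\1_A\|_E\lesssim|A|^{5/6}.
\end{equation}
Suppose that $|E|<\infty$, that $\rho\in L^2$ vanishes outside $E$, and that $u\in D^1$ solves $-\Div(a_E\nabla u)=\rho$. We call
\[
M:=-(\beta-1)\1_E\nabla u,\qquad\mu:=\rho-\Div M=-\Delta u
\]
the \emph{polarization} and the \emph{total charge distribution} of $(E,\rho)$. Then
\begin{equation}\label{e:pol}
\|\rho\|_E^2=\int a_E|\nabla u|^2=\|\mu\|^2+\frac1{\beta-1}\int|M|^2 .
\end{equation}
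Conversely, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e:pol2}
\|g+\Div N\|_E^2\le\|g\|^2+\frac1{\beta-1}\int|N|^2\qquad\text{if }N=0\text{ outside }E .
\end{equation}

We recall the following facts from \cite[Section 2]{DPHV}. If $0<|E|<\infty$, then \eqref{e:G} has a unique minimizing pair $(u_E,\rho_E)$. It satisfies $0\le u_E\le\G(E)$, and $u_E+K\rho_E=\G(E)$ in $E$. Moreover, $\G$ is continuous under $L^1$ convergence of sets.

It follows that $w_E:=1-u_E/\G(E)$ takes values in $[0,1]$ and solves
\begin{equation}\label{e:w}
\Div(a_E\nabla w_E)=K^{-1}\1_Ew_E .
\end{equation}
Hence $w_E$ is the minimizer in
\begin{equation}\label{e:C}
\Cc(E):=\frac1{\G(E)}=\min_{1-w\in D^1}\I_E(w),\qquad\I_E(w):=\int a_E|\nabla w|^2+\frac1K\int_Ew^2 .
\end{equation}
For $\beta=1$ this is the scattering length of \cite{KL}. By \eqref{e:C}, $\Cc$ is increasing under inclusion, and $\Cc(sE)$ lies between $s\,\Cc(E)$ and $s^3\Cc(E)$. If $E$ is bounded, then $\Cc(E)\le\capa(\overline E)$, where the Newtonian capacity is normalized by $\capa(\overline{B_1})=4\pi$. Finally, $\Cc_{\beta,s^2K}(sE)=s\,\Cc_{\beta,K}(E)$.

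It is convenient to allow several droplets infinitely far apart, as in \cite{KMN}, and to subtract the constant $KQ^2/V$ from the energy.

\begin{definition}
A \emph{configuration} is a finite or countable family $\bE=(E_i,\rho_i)_i$ such that the sets $E_i$ have finite perimeter, $|\bE|:=\sum|E_i|<\infty$, each $\rho_i\in L^2$ vanishes outside $E_i$, and $\sum\int\rho_i=\bar\rho\,|\bE|$. We set
\[
\W(\bE):=\sum_i\Big(P(E_i)+\|\rho_i\|_{E_i}^2+K\int_{E_i}(\rho_i-\bar\rho)^2\Big),\qquad m:=\inf_{|E|=V}\F(E)-\frac{KQ^2}V .
\]
\end{definition}

For given sets with $\sum|E_i|=V$, the minimum of $\W$ over the densities is
\begin{equation}\label{e:Wmin}
\sum_iP(E_i)+\frac{Q^2}{\sum_i\Cc(E_i)}-\frac{KQ^2}V .
\end{equation}
It is attained for $\rho_i=Q\,\Cc(E_i)\rho_{E_i}/\sum_j\Cc(E_j)\ge0$. In particular, $E$ minimizes \eqref{e:P} if and only if $|E|=V$ and $\W(E,Q\rho_E)=m$.

\begin{lemma}\label{l:conf}
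\begin{enumerate}[(i)]
\item Every configuration with $|\bE|\ge V$ satisfies $\W(\bE)\ge m$.
\item There is a configuration with $|\bE|=V$ and $\W(\bE)=m$. We call it \emph{optimal}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $(E_i,\rho_i)$ by $(sE_i,\rho_i(\cdot/s))$ multiplies the three terms of $\W$ by $s^2$, $s^5$ and $s^3$. So we may assume that $|\bE|=V$, and we must show that \eqref{e:Wmin} is at least $m$. Keep finitely many sets, intersect them with a large ball, and dilate them to restore the volume. By the continuity of $\G$, this reduces the claim to finitely many bounded sets.

Let $E$ be the union of translates $E_i+x_i$, with the translated optimal densities. Apply \eqref{e:pol2} with $g$ and $N$ the sums of the translated $\mu_i$ and $M_i$. The products $(\mu_i(\cdot-x_i),\mu_j(\cdot-x_j))$ tend to zero as $|x_i-x_j|\to\infty$. By \eqref{e:pol}, the upper limit of $\W(E,\rho)$ is therefore at most $\W(\bE)$.

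(ii) This is a concentration-compactness argument; compare \cite{FL,KMN}. Let $E^h$ be a minimizing sequence, and let $m^h_1\ge m^h_2\ge\dots$ be the volumes of its intersections with the unit lattice cubes. The Sobolev inequality in each cube gives $\sum_j(m_j^h)^{2/3}\lesssim P(E^h)+V$. Hence $\sum_{j>N}m_j^h\to0$ as $N\to\infty$, uniformly in $h$. Pass to a subsequence and group the cubes that stay at bounded distance. We obtain points $x_i^h$ and sets $E_i$ such that $|x_i^h-x_j^h|\to\infty$ for $i\ne j$, $E^h-x_i^h\to E_i$ in $L^1_{\rm loc}$, and
\[
\sum|E_i|=V,\qquad\sum P(E_i)\le\liminf P(E^h).
\]
Given $\zeta_1,\dots,\zeta_N\in C_c^\infty$, test \eqref{e:C} for $E^h$ with $1-\sum_i\zeta_i(\cdot-x_i^h)$. This gives
\[
\limsup\Cc(E^h)\le\sum_{i\le N}\I_{E_i}(1-\zeta_i)+\frac1K\sum_{i>N}|E_i| .
\]
Thus $\limsup\Cc(E^h)\le\sum\Cc(E_i)$, and \eqref{e:Wmin} is at most $m$.
\end{proof}

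We also need a standard truncation lemma.

\begin{lemma}\label{l:trunc}
Let $|E|=V$, and let $\delta:=P(E)-4\pi$ be smaller than a universal constant. After a translation, there is $s$ with $1\le s\le1+C\delta^{1/6}\le2$ such that $P(E\setminus B_s)\le4\delta$.
\end{lemma}

\begin{proof}
We may assume $\delta>0$. By the quantitative isoperimetric inequality \cite{FMP}, after a translation $|E\Delta B_1|^2\lesssim\delta$. Let $f(s):=|E\setminus B_s|$. For a.e.\ $s$,
\[
P(E\cap B_s)+P(E\setminus B_s)=P(E)+2|f'(s)| .
\]
The inequality $4|f'(s)|>P(E\setminus B_s)\gtrsim f(s)^{2/3}$ cannot hold a.e.\ on $(1,1+C\delta^{1/6})$ if $C$ is large, since $f(1)^{1/3}\lesssim\delta^{1/6}$. At a radius where it fails, \eqref{e:iso} gives $\frac12P(E\setminus B_s)\le\delta+3f(s)$. Since $f(s)$ is small, the isoperimetric inequality gives $3f(s)\le\frac14P(E\setminus B_s)$.
\end{proof}

\section{Dendrites and upper bounds}\label{s:tree}

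\begin{lemma}[Dendrites]\label{l:tree}
For every ball $B$ of radius $t$ there is a set $T=T(B)\supset B$ with
\[
P(T)\lesssim\beta^{1/2}t^2,\qquad|T|\lesssim\beta^{1/2}t^3,
\]
such that
\begin{equation}\label{e:tree}
\Big|\fint_B\varphi\,\Big|^2\lesssim\frac1{\beta^{1/2}t}\int a_T|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(\R^3).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $B=B_1$. Let $L:=\beta^{1/2}$, and let $S_0$ be a planar square of side $L$ centered at the origin. Its dyadic subsquares of generation $k\ge0$ have side $l_k:=2^{-k}L$. For such a square $S$, let $B_S$ be the ball of radius $t_k:=(2/5)^k\le l_k$ with the same center. For each of the four children $S'$ of $S$, let $T_{S'}$ be the $t_k$-neighborhood of the segment joining the centers of $S$ and $S'$. Let $T$ be the union of all these sets. Then
\[
P(T)\lesssim\sum_k4^kt_kl_k=L\sum_k(4/5)^k\lesssim L,\qquad|T|\lesssim\sum_k4^kt_k^2l_k\lesssim L .
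\]

Slide $B_S$ along the segment. Each point belongs to the moving ball along a length at most $2t_k$, so the mean of $\varphi$ changes by at most $Ct_k^{-2}\int_{T_{S'}}|\nabla\varphi|$. Then pass to the concentric ball $B_{S'}$ by the Poincar\'e inequality. Since $|T_{S'}|\lesssim t_k^2l_k$, we get
\[
\Big|\fint_{B_S}\varphi-\fint_{B_{S'}}\varphi\,\Big|^2\lesssim\frac{l_k}{t_k^2}\int_{T_{S'}}|\nabla\varphi|^2 .
\]
Let $A_k$ be the average of the $4^k$ numbers $\fint_{B_S}\varphi$ of generation $k$. The sets $T_{S'}$ of one generation have bounded overlap. By Jensen's inequality,
\[
|A_k-A_{k+1}|^2\lesssim\frac{4^{-k}l_k}{t_k^2}\int_T|\nabla\varphi|^2\le\Big(\frac{25}{32}\Big)^k\frac L\beta\int a_T|\nabla\varphi|^2 .
\]
As $k\to\infty$, $A_k$ tends to the mean $A_\infty$ of $\varphi$ over $S_0$. The uniform probability measure on $S_0$ has Coulomb energy $C/L$, so $|A_\infty|^2\lesssim L^{-1}\int|\nabla\varphi|^2$. Since $L/\beta=1/L$, summing the geometric series gives \eqref{e:tree}.
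\end{proof}

For $0<t\le\beta^{-1/4}$ let $Y_t:=B_1\cup T(B_t)$. We claim that
\begin{equation}\label{e:Y}
P(Y_t)\le4\pi+C\beta^{1/2}t^2,\qquad V\le|Y_t|\le C,\qquad\|\1_{Y_t}\|_{Y_t}^2\lesssim\beta^{-1/2}t^{-1}.
\end{equation}
Only the last bound needs a proof. The Sobolev--Poincar\'e inequality gives
\[
\Big|\fint_{B_1}\varphi-\fint_{B_t}\varphi\,\Big|^2\lesssim\frac1t\int_{B_1}|\nabla\varphi|^2\le\frac1{\beta t}\int a_{Y_t}|\nabla\varphi|^2 ,
\]
so \eqref{e:tree} proves the bound for $\1_{B_1}$. By \eqref{e:sob}, the remaining part has squared norm at most $C\beta^{5/6}t^5\le C\beta^{-1/2}t^{-1}$.

In particular, the set $Y:=Y_{\beta^{-1/4}}$ satisfies $P(Y)\lesssim1$ and $\|\1_Y\|_Y^2\lesssim\beta^{-1/4}$. The uniform density on its dilates gives
\begin{equation}\label{e:drop}
P(rY)\lesssim r^2,\qquad\G(rY)\lesssim\frac{\beta^{-1/4}}r+\frac K{r^3}.
\end{equation}

\begin{proposition}\label{p:upper}
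\begin{enumerate}[(i)]
\item If $Q\le\beta^{1/8}$, then $m\le4\pi+C\Phi(Q)$.
\item If $Q\ge\beta^{1/8}$, then $m\lesssim(\beta^{-1/8}Q)^{2/3}$.
\item If $r_f<1$ and $\beta^{1/8}r_f^{3/2}\le Q\le\beta^{1/8}r_f^{-3/2}$, then $m\le4\pi+CQU_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we apply Lemma \ref{l:conf}(i).

(i) Use $B_1$ or $Y_t$ with $t=(Q^2/\beta)^{1/3}$, with the constant density $\bar\rho$.

(ii) Use $N=\lceil\beta^{-1/4}Q^2\rceil$ copies of $N^{-1/3}Y$ with the constant density $\bar\rho$. Their energy is at most $C(N^{1/3}+\beta^{-1/4}Q^2N^{-2/3})$.

(iii) Use an uncharged ball $B_1$ and $N=\lceil Q\beta^{-1/8}r_f^{-3/2}\rceil$ copies of $r_fY$. Since $Nr_f^3\le2$, the total charge $\bar\rho|\bE|$ is at most $CQ$. Divide it equally among the copies, with the optimal density on each. We have $\sum\int_{E_i}(\rho_i-\bar\rho)^2\le\sum\int\rho_i^2$, because $\bar\rho$ is the mean density. Also $K=\beta^{-1/4}r_f^2$. Hence \eqref{e:drop} gives
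\[
\W(\bE)\le4\pi+CNr_f^2+C\frac{\beta^{-1/4}Q^2}{Nr_f}\le4\pi+CQU_f.\qedhere
\]
\end{proof}

\section{Existence}\label{s:ex}

The next inequality says that the droplets in \eqref{e:drop} are optimal up to a constant.

\begin{proposition}\label{p:cap}
We have $\beta^{-1/8}\lesssim\tau_\beta\lesssim\beta^{-1/8}$. For every $K>0$ and every set $F$ of finite measure,
\begin{equation}\label{e:cap}
P(F)\ge\tau_\beta\sqrt K\,\Cc_{\beta,K}(F).
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{e:cap} follows from the definition of $\tau_\beta$ by scaling. The upper bound on $\tau_\beta$ follows from \eqref{e:drop} with $K=1$ and $r=\beta^{1/8}$. It remains to prove that $\Cc(F)\lesssim\beta^{1/8}P(F)$ when $K=1$ and $P(F)<\infty$.

Let $\kappa>0$ be a small universal constant. Call a ball $B_R(x)$ \emph{light} if
\[
P(F;B_R(x))<\kappa\beta^{-1/2}R^2 .
\]
By the relative isoperimetric inequality, $F$ cannot fill exactly half of a light ball. The volume fraction of $F$ in $B_R(x)$ is continuous in $R$ and tends to zero as $R\to\infty$. So if $B_R(x)$ is light for all $R\ge R_0$, this fraction is less than $1/2$ for all such $R$, and
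\begin{equation}\label{e:light}
|F\cap B_R(x)|\lesssim P(F;B_R(x))^{3/2}\qquad\text{for }R\ge R_0 .
\end{equation}

Let $L:=\beta^{3/8}$, and let $Z$ be the set of points $x$ such that $B_R(x)$ is not light for some $R\ge L$. For $x\notin Z$, \eqref{e:light} gives
\[
|F\cap B_L(x)|\lesssim\beta^{-1/4}L\,P(F;B_L(x))=\beta^{1/8}P(F;B_L(x)).
\]
Covering $F\setminus Z$ by such balls with bounded overlap, we get
\begin{equation}\label{e:FZ}
|F\setminus Z|\lesssim\beta^{1/8}P(F).
\end{equation}

For $x\in Z$ choose $R_x\ge L$ such that $B_{R_x}(x)$ is not light, while $B_R(x)$ is light for all $R\ge2R_x$. Vitali's lemma selects finitely many disjoint balls $B^i=B_{R_i}(x_i)$ among these, with $Z\subset\bigcup5B^i$. They satisfy
\begin{equation}\label{e:Ri}
\sum R_i\le\frac1L\sum R_i^2\lesssim\beta^{1/8}P(F).
\end{equation}

Fix $i$. Let $A(s)$ and $p(s)$ be the area and the perimeter of the slice $F\cap\partial B_s(x_i)$. Since $10B^i$ is light and \eqref{e:light} applies to it,
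\[
\int_{5R_i}^{10R_i}A\lesssim\kappa^{3/2}R_i^3,\qquad\int_{5R_i}^{10R_i}p\lesssim\beta^{-1/2}R_i^2 .
\]
Hence there is a set $J\subset(5R_i,10R_i)$ of measure $R_i$ on which $A(s)\le2\pi s^2$ and $p(s)\lesssim\beta^{-1/2}R_i$. The isoperimetric inequality on the sphere gives $A(s)\lesssim R_i^2/\beta$ on $J$. Let $\zeta_i$ be the function, radial about $x_i$, that equals $1$ on $5B^i$ and has radial derivative $-\1_J/R_i$. It vanishes outside $10B^i$, and
\[
\int a_F|\nabla\zeta_i|^2\le R_i^{-2}\int_J\big(4\pi s^2+\beta A(s)\big)\,ds\lesssim R_i .
\]
Testing \eqref{e:C} with $1-\max_i\zeta_i$ gives $\Cc(F)\lesssim\sum R_i+|F\setminus Z|$. We conclude by \eqref{e:FZ} and \eqref{e:Ri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Let $Q\le\eta Q_f$, where $\eta\in(0,1)$ will be chosen small and universal. Write $\Phi=\Phi(Q)$. By \eqref{e:Qf2},
\begin{equation}\label{e:small}
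\Phi\le\eta^{4/3},\qquad\Phi/Q\le\eta^{1/3}U_f .
\end{equation}
Let $(E_i,\rho_i)_{i\ge0}$ be an optimal configuration, with $E_0$ of largest volume. Set
\[
v:=V-|E_0|,\qquad q:=Q-\int\rho_0\ge0,\qquad\W_0:=\|\rho_0\|_{E_0}^2+K\int_{E_0}(\rho_0-\bar\rho)^2 .
\]
Let $\Rr$ be the contribution of the indices $i\ge1$ to $\W$, so that $m=P(E_0)+\W_0+\Rr$. We will show that $\Rr=0$.

The isoperimetric inequality gives $\sum P(E_i)\ge4\pi(V/|E_0|)^{1/3}$ and $v^{2/3}\lesssim\Rr$. By Proposition \ref{p:upper}(i) and \eqref{e:iso},
\begin{equation}\label{e:vR}
v\lesssim\Phi,\qquad\W_0+\Rr\lesssim\Phi,\qquad v\lesssim\Phi^{1/3}\Rr .
\end{equation}
We claim that
\begin{equation}\label{e:qU}
qU_f\lesssim\Rr .
\end{equation}
If $r_f=1$, then $K\ge\beta^{-1/4}$ and $U_f=\beta^{-1/8}$. By the Cauchy--Schwarz inequality,
\[
q\le\bar\rho v+(v\Rr/K)^{1/2}\lesssim\beta^{1/8}\Rr .
\]
If $r_f<1$, then $K\bar\rho^2\lesssim1$ and $U_f^2=\beta^{-1/8}\sqrt K$. By Proposition \ref{p:cap},
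\[
q^2\le\sum_{i\ge1}\Cc(E_i)\cdot\sum_{i\ge1}\Big(\|\rho_i\|_{E_i}^2+K\int\rho_i^2\Big)\lesssim\frac{\Rr}{U_f^2}\,(\Rr+K\bar\rho^2v)\lesssim\frac{\Rr^2}{U_f^2}.
\]
This proves \eqref{e:qU}. Together with \eqref{e:small} and \eqref{e:vR}, it gives $q\le Q/2$ for small $\eta$, and $\Phi q/Q\lesssim\eta^{1/3}\Rr$.

Now let $s:=(V/|E_0|)^{1/3}\ge1$, and give $sE_0$ the density $\frac Q{Q-q}s^{-3}\rho_0(\cdot/s)$, whose mean is $\bar\rho$. Using that the mean minimizes the quadratic deviation, we find
\[
P(E_0)+\W_0+\Rr=m\le s^2P(E_0)+\Big(\frac Q{Q-q}\Big)^2\W_0 .
\]
Therefore $\Rr\lesssim v+\Phi q/Q\lesssim\eta^{1/3}\Rr$. For small $\eta$ this forces $\Rr=0$, so $E_0$ is a minimizer.
\end{proof}

\section{Nonexistence}\label{s:non}

\subsection{An averaging identity}
We write oriented planes as $\Pi=\{x\cdot e=z\}$, with $e\in\mathbb S^2$ and $z\in\R$. We set $H^\pm:=\{\pm(x\cdot e-z)>0\}$ and $d\Pi:=(4\pi)^{-1}de\,dz$. The planes with $x\in H^+$ and $y\in H^-$ have measure $|x-y|/4$. For $f\ge0$ and $g\ge0$,
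\begin{equation}\label{e:crofton}
\int\Big(\int_\Pi f\Big)d\Pi=\int f,\qquad\int\Big(\iint_{\Pi\times\Pi}g\Big)d\Pi=\iint\frac{g(x,y)}{2|x-y|}\,dx\,dy .
\end{equation}

Let $\rho$ be a function and $M$ a vector field, both in $L^1\cap L^2$. Define
\begin{equation}\label{e:mupm}
\sigma:=(M\cdot e)\,\Hf^2|_\Pi,\qquad\mu^\pm:=\rho\1_{H^\pm}-\Div(M\1_{H^\pm})\pm\sigma .
\end{equation}
For a.e.\ $\Pi$ we have $M\in L^{4/3}(\Pi)$. The trace inequality $D^1(\R^3)\to L^4(\Pi)$ then shows that $\sigma$ and $\mu^\pm$ belong to $\dot H^{-1}$. Note that $\mu^++\mu^-=\mu:=\rho-\Div M$. If $\rho$ and $M$ are smooth, then $\mu^\pm=\mu\1_{H^\pm}$.

The following identity is the one used in \cite{FKN} when $M=0$.

\begin{lemma}\label{l:avg}
The function $X(\Pi):=(\mu^+,\mu^-)$ is integrable, and
\[
\int X\,d\Pi=\frac1{16\pi}\Big(\int\rho\Big)^2 .
\]
\end{lemma}

\begin{proof}
If $\rho,M\in C_c^\infty$, then Fubini's theorem gives
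\[
\int X\,d\Pi=\iint\frac{\mu(x)\mu(y)}{4\pi|x-y|}\,\frac{|x-y|}4\,dx\,dy=\frac1{16\pi}\Big(\int\rho\Big)^2 .
\]
To pass to the limit, consider two such pairs $(\rho_1,M_1)$ and $(\rho_2,M_2)$. Expand $(\mu_1^+,\mu_2^-)$ according to \eqref{e:mupm}, and move each divergence onto the Coulomb kernel.

The terms without $\sigma$ are integrals over $H^+\times H^-$, with kernels bounded by $C|x-y|^{-1-j}$, where $j\in\{0,1,2\}$ is the number of divergences. Integration over $\Pi$ multiplies these bounds by $|x-y|/4$. The terms containing $\sigma$ have at most one divergence, and we integrate them using \eqref{e:crofton}. Altogether,
\[
\int|(\mu_1^+,\mu_2^-)|\,d\Pi\lesssim\iint\Big(|\rho_1(x)\rho_2(y)|+\frac{|\rho_1(x)M_2(y)|+|M_1(x)\rho_2(y)|}{|x-y|}+\frac{|M_1(x)||M_2(y)|}{|x-y|^2}\Big).
\]
These kernels belong to $L^1+L^\infty$. So the right-hand side is bounded by a constant times the product of the $L^1\cap L^2$ norms of the two pairs.

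Now approximate $(\rho,M)$ in $L^1\cap L^2$ by pairs in $C_c^\infty$. The corresponding functions $X$ form a Cauchy sequence in $L^1(d\Pi)$. Along a subsequence, the vector fields converge in $L^{4/3}(\Pi)$ for a.e.\ $\Pi$. For such $\Pi$ the distributions $\mu^\pm$ converge in $\dot H^{-1}$, which identifies the limit.
\end{proof}

\subsection{Cutting a minimizer}
The next estimate does not involve $K$, and $E$ is not assumed to be bounded or regular.

\begin{proposition}\label{p:cut}
Let $E$ be a minimizer of \eqref{e:P}, let $\rho:=Q\rho_E$ and let $s\ge0$. Set
\[
\D:=\|\rho\|_E^2,\qquad\E:=P(E;\R^3\setminus\overline{B_s})+\D .
\]
Then
\begin{equation}\label{e:cut}
Q^2\lesssim s\,\E+\beta^{1/4}\E^{3/2}+\beta^{5/24}\E^{9/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ and $\mu$ be the polarization and the total charge distribution of $(E,\rho)$. Since $|E|<\infty$, both $\rho$ and $M$ are in $L^1\cap L^2$. For a.e.\ $\Pi$ let $p(\Pi)$ be the perimeter of $E\cap\Pi$ in $\Pi$, and put
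\[
\eps=\eps(\Pi):=p(\Pi)+\frac1\beta\int_\Pi|M|^2 .
\]
By slicing and \eqref{e:pol},
\begin{equation}\label{e:epsint}
\int_{\{|z|>s\}}\eps\,d\Pi\le\E .
\end{equation}

\textbf{Step 1:} dendrites on the cross-section. We construct a set $T$ with
\begin{equation}\label{e:T}
P(T)\lesssim\beta^{1/2}\eps^2,\qquad|T|\lesssim\beta^{1/2}\eps^3,\qquad\|\sigma\|_T\lesssim\beta^{1/4}\eps .
\end{equation}
Let $S_i\subset\Pi$ be the maximal dyadic squares in which $E\cap\Pi$ has area fraction greater than $1/8$. They are disjoint and cover almost all of $E\cap\Pi$. By maximality the fraction is at most $1/2$, so the relative isoperimetric inequality shows that their sides $l_i$ satisfy $\sum l_i\lesssim p(\Pi)$. Set
\[
t_i:=l_i+\frac1\beta\int_{S_i}|M|^2,\qquad\text{so that}\qquad\sum t_i\lesssim\eps .
\]
Let $B^i\supset S_i$ be the ball of radius $t_i$ concentric with $S_i$, and let $T:=\bigcup T(B^i)$. The first two bounds in \eqref{e:T} follow from Lemma \ref{l:tree}.

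Suppose that $\varphi\in C_c^\infty$ and $\int a_T|\nabla\varphi|^2\le1$. The trace inequality in $B^i$ and \eqref{e:tree} give
\[
\int_{S_i}\varphi^2\lesssim t_i\int_{B^i}|\nabla\varphi|^2+t_i^2\Big|\fint_{B^i}\varphi\,\Big|^2\lesssim\beta^{-1/2}t_i .
\]
Since $M$ vanishes outside $E$,
\[
|\langle\sigma,\varphi\rangle|\le\sum_i\|M\|_{L^2(S_i)}\|\varphi\|_{L^2(S_i)}\lesssim\sum_i(\beta t_i)^{1/2}(\beta^{-1/2}t_i)^{1/2}\lesssim\beta^{1/4}\eps .
\]

\textbf{Step 2:} comparison. Define
\[
E^\pm:=(E\cap H^\pm)\cup T,\qquad\rho^\pm:=\rho\1_{H^\pm}+\bar\rho\,\1_{T\setminus(E\cap H^\pm)} .
\]
These two pairs form a configuration of volume at least $V$. Its terms containing $K$ add up to exactly $K\int_E(\rho-\bar\rho)^2$. Its perimeter exceeds $P(E)$ by at most $2\Hf^2(E\cap\Pi)+2P(T)\lesssim\beta^{1/2}\eps^2$. Put
\[
b:=\beta^{1/4}\eps+Q\beta^{5/12}\eps^{5/2}.
\]
Lemma \ref{l:conf}(i) gives
\begin{equation}\label{e:comp}
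\D\le\|\rho^+\|_{E^+}^2+\|\rho^-\|_{E^-}^2+Cb^2 .
\end{equation}
We have $\rho\1_{H^\pm}=\mu^\pm+\Div(M\1_{H^\pm})\mp\sigma$. So \eqref{e:pol2}, \eqref{e:T} and \eqref{e:sob} yield
\[
\|\rho^\pm\|_{E^\pm}\le\Big(\|\mu^\pm\|^2+\frac1{\beta-1}\int_{H^\pm}|M|^2\Big)^{1/2}+Cb .
\]
By \eqref{e:pol}, the two expressions in parentheses add up to $\D-2X$. If $X\ge0$, it follows from \eqref{e:comp} that $X\lesssim b\,\D^{1/2}+b^2$. In any case,
\[
4X=\|\mu\|^2-\|\mu^+-\mu^-\|^2\le\D .
\]
Hence, for a.e.\ $\Pi$,
\begin{equation}\label{e:X}
X\le C\min\{\D,\ b\,\D^{1/2}\}\le C\big(\beta^{1/4}\D^{1/2}+Q^{2/5}\beta^{1/6}\D^{4/5}\big)\,\eps .
\end{equation}
In the last step we applied $\min\{A,B\}\le A^{3/5}B^{2/5}$ to the second summand of $b$.

\textbf{Step 3:} averaging. We use $X\le\D$ for $|z|\le s$ and \eqref{e:X} for $|z|>s$. Lemma \ref{l:avg} and \eqref{e:epsint} give
\[
Q^2\lesssim s\,\E+\beta^{1/4}\E^{3/2}+Q^{2/5}\beta^{1/6}\E^{9/5}.
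\]
Young's inequality now proves \eqref{e:cut}.
\end{proof}

Note that $m\ge P(E)+\D$ for a minimizer $E$. If $m-4\pi$ is smaller than a universal constant, we can choose the origin and $s$ by Lemma \ref{l:trunc}. Then $\E\lesssim m-4\pi\lesssim1$, and \eqref{e:cut} becomes
\begin{equation}\label{e:cut2}
Q^2\lesssim(m-4\pi)+\beta^{1/4}(m-4\pi)^{3/2}.
\end{equation}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:nonball}}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Assume that a minimizer exists. We must show that $Q\lesssim Q_f$. Write $Q=\Lambda\beta^{1/8}$. If $\Lambda\ge1$, then Proposition \ref{p:upper}(ii) gives $\E\le m\lesssim\Lambda^{2/3}$. So \eqref{e:cut} with $s=0$ gives $\Lambda^2\lesssim\Lambda+\Lambda^{3/2}$. Thus, in all cases,
\[
Q\le C_1\beta^{1/8}
\]
with a universal $C_1\ge1$. By \eqref{e:Qf2}, this finishes the proof if $r_f$ is bounded below by a universal constant.

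We may therefore assume that $C_1r_f^{1/2}$ is as small as we like, and that $Q\ge Q_f$. Then Proposition \ref{p:upper}(iii) applies and gives
\[
m-4\pi\lesssim QU_f\le C_1r_f^{1/2}.
\]
By \eqref{e:cut2}, $Q^2\lesssim QU_f+\beta^{1/4}(QU_f)^{3/2}$. Hence
\[
Q\lesssim U_f+\beta^{1/2}U_f^3=\beta^{-1/8}r_f^{1/2}+\beta^{1/8}r_f^{3/2}\le2Q_f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonball}]
By Proposition \ref{p:upper}(i), $m-4\pi\lesssim\Phi(Q)$, which is small by \eqref{e:small}. The reverse inequality follows from \eqref{e:cut2}. The bound on $|E\Delta B_1(x)|$ is the quantitative isoperimetric inequality \cite{FMP}.

Suppose that $E\subset B_R(y)$. The test function $\min\{1,R/|x-y|\}$ shows that
\[
\frac{Q^2}{4\pi R}\le\|Q\rho_E\|_E^2\le m-4\pi\lesssim Q^{4/3}\beta^{-1/6}.
\]
This gives the bound on the diameter, which exceeds $2$ when $Q\ge C\beta^{-1/4}$. Finally, \eqref{e:Qf2} gives $\beta^{1/4}Q_f\ge\min\{\beta^{3/8},(K\beta^{3/4})^{3/4}\}$.
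\end{proof}

\section{Thin Debye layers}\label{s:thin}

In this section $\beta$ is fixed, constants may depend on it, and $\ell:=\sqrt K$ is small.

We first describe $w_0:=w_{B_1}$, which we also view as a function of $r=|x|$. Let $d:=\sqrt{\beta K}$. By \eqref{e:w}, $w_0$ is a multiple of $r^{-1}\sinh(r/d)$ for $r\le1$, and it equals $1-\Cc(B_1)/(4\pi r)$ for $r\ge1$. The transmission condition reads
\[
\beta\big(d^{-1}\coth(d^{-1})-1\big)w_0(1)=\frac{\Cc(B_1)}{4\pi}\le1 .
\]
Therefore
\begin{equation}\label{e:ball}
0\le w_0'\le1,\qquad w_0(1)\lesssim\ell,\qquad\Cc(B_1)=4\pi-O(\ell).
\end{equation}

Let $E$ be a minimizer and $\delta:=P(E)-4\pi$. Theorem \ref{t:main}(ii) and comparison with the ball give
\begin{equation}\label{e:delta}
Q^2\lesssim\ell,\qquad\Cc(E)\ge\Cc(B_1),\qquad\delta\lesssim\ell\,\min\{1,\ \Cc(E)-\Cc(B_1)\}.
\end{equation}

\subsection{Closeness to the ball}
The proof of the next lemma follows the scheme of the density estimates in \cite{FJ,DPHV}. We need it at the scale $\ell$, with constants independent of $K$.

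\begin{lemma}\label{l:dens}
For small $K$, every minimizer $E$ satisfies $|E\cap B_\ell(x)|\ge c\,\ell^3$ for all $x\in E$. In particular, $E$ is bounded.
\end{lemma}

\begin{proof}
Take $x=0$ and $w=w_E$. For $r\le\ell$ set
\[
v(r):=\frac{|E\cap B_r|}{r^3},\qquad D(r):=\frac\ell{r^2}\int_{B_r}|\nabla w|^2+\frac r\ell .
\]
Since $0\le w\le1$, Caccioppoli's inequality for \eqref{e:w} gives $\int_{B_\ell}|\nabla w|^2\lesssim\ell$. Thus $D(\ell)\lesssim1$.

\textbf{Step 1:} decay of the volume. Let $A:=E\cap B_r$, $E':=E\setminus B_r$ and $w':=w_{E'}$. By the minimality of $w$,
\[
\I_E(w')\ge\Cc(E)+\beta\int_A|\nabla(w'-w)|^2 .
\]
Use $0\le w'\le1$ and the inequality $\beta|\xi'-\xi|^2-(\beta-1)|\xi'|^2\ge-\beta^2|\xi|^2$. They give
\[
\Cc(E')=\I_E(w')-(\beta-1)\int_A|\nabla w'|^2-\frac1K\int_A(w')^2\ge\Cc(E)-\beta^2\int_A|\nabla w|^2-\frac{|A|}{\ell^2}.
\]
The loss is $O(\ell)$, so $\Cc(E')\ge\Cc(E)/2\gtrsim1$. Dilating $E'$ to volume $V$ does not decrease $\Cc$, and it increases the perimeter by at most $C|A|$. By minimality and \eqref{e:delta}, for a.e.\ $r\le\ell$,
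\[
|A|^{2/3}\lesssim P(A)\lesssim\Hf^2(E\cap\partial B_r)+\frac{|A|}\ell+\ell\int_A|\nabla w|^2 .
\]
Choosing a suitable radius between $r/2$ and $r$, we obtain
\begin{equation}\label{e:vdec}
v(r/2)\lesssim\big(v(r)+D(r)\big)^{3/2}.
\end{equation}

\textbf{Step 2:} decay of the energy. The right-hand side $f$ of \eqref{e:w} satisfies $|f|\le\ell^{-2}\1_E$. By Meyers' estimate (\cite{Me}, see also \cite[Lemma 6.1]{DPHV}), there is $p=p(\beta)>1$ such that
\[
\Big(\fint_{B_{r/2}}|\nabla w|^{2p}\Big)^{1/p}\lesssim\fint_{B_r}|\nabla w|^2+r^2\|f\|_\infty^2 .
\]
Let $\gamma:=1-1/p$, and let $\tilde w$ be harmonic in $B_{r/2}$ with the boundary values of $w$. Since $\Delta(w-\tilde w)=f-(\beta-1)\Div(\1_E\nabla w)$, H\"older's inequality gives
\[
\int_{B_{r/2}}|\nabla(w-\tilde w)|^2\lesssim\int_{E\cap B_{r/2}}|\nabla w|^2+\|f\|_{L^{6/5}(B_{r/2})}^2\lesssim\frac{r^2}\ell\,v(r)^\gamma D(r).
\]
The interior gradient estimate for $\tilde w$ then yields, for $\lambda\le1/4$,
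\begin{equation}\label{e:Ddec}
D(\lambda r)\le C\big(\lambda+\lambda^{-2}v(r)^\gamma\big)D(r).
\end{equation}

\textbf{Step 3:} iteration. By \eqref{e:Ddec} and \eqref{e:vdec} we can fix $\lambda$, and then $\eps_0<V$, with two properties. If $v(r)\le\eps_0$, then $D(\lambda r)\le D(r)/2$. If moreover $D(r)\le\eps_0$, then $v(\lambda r)\le\eps_0$.

Choose $k_0$ with $2^{-k_0}D(\ell)\le\eps_0$, and suppose that $v(\ell)\le\lambda^{3k_0}\eps_0$. Then $v(\lambda^k\ell)\le\eps_0$ for $k\le k_0$, so $D(\lambda^{k_0}\ell)\le\eps_0$. By induction, $v(\lambda^k\ell)\le\eps_0$ for all $k$. This is impossible at a point of density one.
\end{proof}

We say that a set is \emph{$\ell$-connected} if its open $\ell$-neighborhood is connected. The next lemma rests on Earnshaw's principle: an electrostatic interaction energy is a harmonic function of the relative position.

\begin{lemma}\label{l:conn}
For small $K$, if \eqref{e:P} has a minimizer that is not a ball, then it has an $\ell$-connected minimizer that is not a ball.
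\end{lemma}

\begin{proof}
The $\ell$-neighborhood of a minimizer has finitely many components, by Lemma \ref{l:dens}. Among the minimizers that are not balls, choose $E$ for which this number is least, and suppose that it is at least two. Write $E=E_1\cup E_2$, where $E_1$ is the part of $E$ in one component. Then $\dist(E_1,E_2)\ge2\ell$.

Let $\rho=Q\rho_E$, let $M$ be the polarization, and set $\mu_i:=\rho\1_{E_i}-\Div(M\1_{E_i})$. The function
\[
I(y):=\big(\mu_1(\cdot-y),\mu_2\big)
\]
is harmonic in the open set $O:=\{y:\dist(E_1+y,E_2)>\ell\}$. For $y\in O$ let $E_y:=(E_1+y)\cup E_2$. Translating $\rho$ and $M$ together with $E_1$, we get from \eqref{e:pol} and \eqref{e:pol2} that
\[
\F(E_y)\le\F(E)+2\big(I(y)-I(0)\big).
\]
So $I$ attains its minimum over $O$ at $0$, and it is constant on the component of $O$ containing $0$. Since $O\ne\R^3$, this component contains a point $y$ with $\dist(E_1+y,E_2)<2\ell$. The set $E_y$ is a minimizer, it is not a ball, and its $\ell$-neighborhood has fewer components. This is a contradiction.
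\end{proof}

In the next two lemmas we consider sequences with $K\to0$ and omit the index.

\begin{lemma}\label{l:close}
Let $K\to0$, and let $E$ be $\ell$-connected minimizers. After translations and along a subsequence, $E\subset B_{1+o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{e:delta} and Lemma \ref{l:trunc}, there is $s=1+o(1)$ such that $F:=E\setminus B_s$ satisfies $P(F)\le4\delta$. We may assume that the constant $c$ of Lemma \ref{l:dens} is at most $V/2$. For $x\in E$ with $|x|>s+\ell$, that lemma and continuity give a radius $R_x\ge\ell$ with $|F\cap B_{R_x}(x)|=cR_x^3$. Hence $P(F;B_{R_x}(x))\gtrsim R_x^2$.

Vitali's lemma selects finitely many disjoint balls $B^i=B_{R_i}(x_i)$ among these, such that the $\ell$-neighborhood of $E$ is contained in $B_{s+2\ell}\cup\bigcup6B^i$. They satisfy
\[
\sum R_i^2\lesssim\delta,\qquad\sum R_i\lesssim\delta/\ell\lesssim1 .
\]
Let $x\in\overline E$ and $0<t\le|x|-s-2\ell$. The $\ell$-neighborhood of $E$ is connected and meets $B_s$, so it meets every sphere $\partial B_{t'}(x)$ with $0<t'<t$. These spheres avoid $B_{s+2\ell}$. Therefore
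\begin{equation}\label{e:chain}
t\le12\sum\big\{R_i:\ 6B^i\cap B_t(x)\ne\emptyset\big\}.
\end{equation}
In particular,
\begin{equation}\label{e:incl}
|x|\le s+2\ell+C\delta/\ell\qquad\text{for all }x\in\overline E .
\end{equation}
It remains to show that $\delta=o(\ell)$.

By \eqref{e:incl}, the sets $\overline E$ are uniformly bounded. Along a subsequence they converge in the Hausdorff distance to a compact set $Z$. We may also assume that the measures giving mass $R_i$ to each point $x_i$ converge weakly to a finite measure $\nu$. Since $\max R_i\to0$, \eqref{e:chain} implies
\[
\nu\big(\overline{B_t(x)}\big)\ge t/12\qquad\text{for }x\in Z\text{ and }0<t<|x|-1 .
\]
Hence $\Hf^1(Z\setminus\overline{B_1})<\infty$. Sets of finite $\Hf^1$ measure in $\R^3$ have zero capacity \cite[Section 4.7]{EG}, so $\capa(Z)\le4\pi$. By the outer regularity of capacity,
\[
\limsup\Cc(E)\le\limsup\capa(\overline E)\le4\pi .
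\]
Now \eqref{e:ball} and \eqref{e:delta} give $\delta=o(\ell)$.
\end{proof}

\subsection{Sets close to the ball}
We compare a general set with a nearly spherical one obtained by penalization, in the spirit of \cite{CL,AFM}.

\begin{lemma}\label{l:near}
Let $K\to0$, and let $E\subset B_{1+o(1)}$ be sets with $|E|=V$ and $\delta:=P(E)-4\pi\to0$. Then
\[
\Cc(E)-\Cc(B_1)\le o(1)\,\delta/\ell .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} a nearly spherical set. Let $\Omega$ minimize $P(\Omega)+4|\Omega\Delta E|$. Intersection with $B_2$ decreases both terms, so a minimizer $\Omega\subset B_2$ exists. Comparison with $E$ and \eqref{e:iso} give
\[
|\Omega\Delta E|\le\delta,\qquad P(\Omega)\le4\pi+\delta .
\]
The sets $\Omega$ converge to $B_1$ in $L^1$, and they satisfy $P(\Omega)\le P(\Omega')+4|\Omega\Delta\Omega'|$ for all $\Omega'$. By the regularity theory for such almost minimizers, their boundaries converge to $\partial B_1$ in $C^1$ (see \cite[Chapter 26]{Ma} and \cite{CL}).

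Move the origin to the barycenter of $\Omega$, which is $o(1)$. Then
\[
\Omega=\{r\theta:\ \theta\in\mathbb S^2,\ 0\le r<R(\theta)\},\qquad R\to1\text{ in }C^1(\mathbb S^2).
\]
Fuglede's inequality \cite[Theorem 1.2]{Fu} states that a $C^1$-small radial perturbation of $B_1$, with the same volume and barycenter, has perimeter deficit at least a constant times its squared $H^1(\mathbb S^2)$ norm. Applying it to the dilate of $\Omega$ of volume $V$, we find
\[
\int_{\mathbb S^2}|\nabla R|^2\lesssim\delta .
\]
Moreover, $(\fint R)^3\le\fint R^3=|\Omega|/V\le1+C\delta$.

Define $\omega(r\theta):=w_0(r/R(\theta))$. By \eqref{e:ball}, $|\nabla\omega|\le C$. In polar coordinates,
\begin{equation}\label{e:omega}
\I_\Omega(\omega)=\fint_{\mathbb S^2}\Big(R+\frac{|\nabla R|^2}R\Big)\int a_{B_1}|\nabla w_0|^2+\fint_{\mathbb S^2}R^3\cdot\frac1K\int_{B_1}w_0^2\le\Cc(B_1)+C\delta .
\end{equation}

\textbf{Step 2:} the part of $E$ outside $\Omega$. Let $t_0:=w_0(1)\lesssim\ell$ and $g:=(\omega-t_0)_+\1_E$. Then $0\le g\le\eta$ for some $\eta=o(1)$. For $t>0$ the set $\Omega_t:=\{\omega<t_0+t\}$ contains $\Omega$, so \eqref{e:iso} gives $P(E\cap\Omega_t)\ge4\pi-3\delta$. Thus, for a.e.\ $t\in(0,\eta)$,
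\[
P(E\setminus\Omega_t)\le4\delta+2\Hf^2\big(E\cap\{\omega=t_0+t\}\big).
\]
The coarea formula, applied to $g$ and to $\omega$, gives
\[
|Dg|(\R^3)=\int_0^\eta P(E\setminus\Omega_t)\,dt\le4\eta\delta+2\int_{E\setminus\Omega}|\nabla\omega|\lesssim\delta .
\]
So the mollification $g_\ell$ of $g$ at scale $\ell$ satisfies
\[
\|g-g_\ell\|_{L^1}+\ell\|\nabla g_\ell\|_{L^1}\lesssim\ell\delta,\qquad\|g-g_\ell\|_{L^\infty}+\ell\|\nabla g_\ell\|_{L^\infty}\lesssim\eta .
\]

\textbf{Step 3:} the test function. Let $w:=\omega-g_\ell$. Then
\[
\int a_E|\nabla w|^2\le\int a_\Omega|\nabla\omega|^2+C\big(|E\setminus\Omega|+\|\nabla g_\ell\|_{L^1}+\|\nabla g_\ell\|_{L^2}^2\big).
\]
On $E$ we have $w=\min\{\omega,t_0\}+g-g_\ell$, and so
\[
\int_Ew^2\le\int_\Omega\omega^2+t_0^2|E\setminus\Omega|+2t_0\|g-g_\ell\|_{L^1}+\|g-g_\ell\|_{L^2}^2 .
\]
Since $K=\ell^2$, these bounds and \eqref{e:omega} give $\Cc(E)\le\I_E(w)\le\Cc(B_1)+C(\ell+\eta)\delta/\ell$.
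\end{proof}

\subsection{Proof of Theorem \ref{t:thin}}

\begin{proof}
The bounds on $\tau_\beta$ were proved in Proposition \ref{p:cap}.

\textbf{Step 1:} for small $K$ and every $Q$, all minimizers are balls. Otherwise there are minimizers $E$ that are not balls, along a sequence $K\to0$. By Lemmas \ref{l:conn} and \ref{l:close}, we may assume that $E\subset B_{1+o(1)}$. Lemma \ref{l:near} and \eqref{e:delta} give $\delta\le o(1)\delta$. Hence $\delta=0$ eventually, and $E$ is a ball, a contradiction.

\textbf{Step 2:} the threshold. The ball is a minimizer if and only if
\[
P(E)-4\pi\ge Q^2\big(\G(B_1)-\G(E)\big)\qquad\text{for all }E\text{ with }|E|=V .
\]
The left-hand side is nonnegative, so these charges form a closed interval $[0,Q_*]$. Step 1 and Theorem \ref{t:main} show that $0<Q_*^2\lesssim\ell$. By Step 1, the unit balls are the only minimizers for $Q\le Q_*$, and there is no minimizer for $Q>Q_*$.

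\textbf{Step 3:} the upper bound on $Q_*$. Fix a set $F$ of finite perimeter with $0<|F|<\infty$. Consider the two sets $\ell F$ and $B_s$, where $s^3=1-\ell^3|F|/V$. By Lemma \ref{l:conf}(i) and \eqref{e:Wmin} with $Q=Q_*$,
\[
\frac{Q_*^2}{\Cc(B_1)}\le\ell^2P(F)+\frac{Q_*^2}{s^3\Cc(B_1)+\ell\,\Cc_{\beta,1}(F)} .
\]
By \eqref{e:ball}, $\limsup_{K\to0}Q_*^2/\ell\le16\pi^2P(F)\G_{\beta,1}(F)$. We then take the infimum over $F$.

\textbf{Step 4:} the lower bound on $Q_*$. Let $Q_*<Q\le2Q_*$, and let $(E_i,\rho_i)_{i\ge0}$ be an optimal configuration with $E_0$ of largest volume. Put
\[
v:=V-|E_0|,\qquad P':=\sum_{i\ge1}P(E_i),\qquad\Cc':=\sum_{i\ge1}\Cc(E_i).
\]
Since there is no minimizer, $v>0$. As in \eqref{e:vR}, $v\lesssim Q^2\lesssim\ell$, so $v=o(1)P'$.

The pair $(E_0,\rho_0)$ minimizes the energy among all pairs with the same volume and charge, since otherwise we could lower $\W$ below $m$. Dilating $E_0$ to volume $V$ changes $K$ by a factor $1+o(1)$. So $E_0$ is a ball by Step 1, and $\Cc(E_0)\le\Cc(B_1)$. Comparing \eqref{e:Wmin} with the energy of $B_1$, and using \eqref{e:iso} and \eqref{e:cap}, we get
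\[
P'-3v\le\frac{Q^2}{\Cc(B_1)}-\frac{Q^2}{\Cc(B_1)+\Cc'}\le\frac{Q^2\,\Cc'}{\Cc(B_1)^2}\le\frac{Q^2P'}{\tau_\beta\,\ell\,\Cc(B_1)^2}.
\]
Thus $Q^2\ge(16\pi^2-o(1))\tau_\beta\ell$, uniformly in $Q\in(Q_*,2Q_*]$. Letting $Q\downarrow Q_*$ completes the proof.
\end{proof}

\end{document}
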